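\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\gauge}{\sim_{\mathcal{G}}}

\begin{document}

\title[Levi flat structures and Bott complexes]{Infinitesimal deformations of Levi flat structures and Bott complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Bartolomeis and Iordan proved that the solutions of the linearized deformation equations of a Levi flat structure $(\xi,J)$, taken modulo diffeomorphisms, form the first cohomology group of an explicit complex $(\fZ,\fd)$. We give a short self-contained proof of their theorem. It consists in embedding $(\fZ,\fd)$ in the sum of the Bott complexes of the involutive bundles $\xi\otimes\C$ and $\xi^{0,1}$. We recover the decomposition of $H^1(\fZ,\fd)$ as a product for exact structures, and we show by an example that real analyticity cannot replace exactness.
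\end{abstract}

\maketitle

\section{Introduction}

A real hypersurface of a complex manifold whose Levi form is identically zero is foliated by complex hypersurfaces \cite{Sommer}. Forgetting the ambient space, one is left with a Levi flat structure on a smooth manifold $L$: an integrable hyperplane field $\xi\subset TL$, together with a complex structure $J$ on $\xi$ which is integrable along the leaves.

The first order deformations of each of these two ingredients are classical. Those of a complex structure are described by Dolbeault cohomology with values in the tangent bundle (Kodaira and Spencer \cite{KS}). Those of a foliation are described by leafwise cohomology with values in the normal bundle, endowed with the connection of Bott \cite{Bott} (Heitsch \cite{Heitsch}). The analogous complex for CR structures appears in the work of Tanaka \cite{Tanaka} and Akahori \cite{Akahori}; see \cite[\S 3]{AGL}. For Levi flat manifolds fibered over the circle, the fibration being fixed, Meersseman \cite{Meersseman} constructed moduli spaces of Kuranishi type.

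In \cite{BI}, de Bartolomeis and Iordan let $\xi$ and $J$ vary together. They introduced a complex $(\fZ,\fd)$, in which the complex of the foliation is coupled to the leafwise Dolbeault complex by a $(0,1)$-form $H$. Their main result \cite[Theorems 1 and 2]{BI} says that tangent vectors to deformations are $1$-cocycles, and that two cocycles are gauge equivalent exactly when they are cohomologous. Their proof derives the nonlinear integrability equations by expanding the Nijenhuis tensor of a deformed bracket, and then linearizes them. Further computations give $\dbar H$, which is needed for $\fd^2=0$, and the derivative of the gauge action.

The aim of this note is to prove the same result without these computations. A Levi flat structure provides two involutive subbundles of $TL\otimes\C$, namely $\xi\otimes\C$ and $\xi^{0,1}$. We observe that $\fd$ is the pair of their Bott differentials, written in the splitting given by a transverse vector field $X$. In particular $H$ is a component of the Bott derivative of $X$. The equality $\fd^2=0$ is then the Jacobi identity, the linearized equations are the Leibniz rule for the derivative of a bracket, and the gauge action is the Lie derivative.

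Section 2 contains the elementary facts which we need about one involutive subbundle. They are proved in full but are not new: they underlie the works just quoted, and are also known for Lie subalgebroids \cite[\S 4]{Vaisman}, \cite{Zambon}. In Section 3 we embed $(\fZ,\fd)$ in a sum of two Bott complexes, and in Section 4 we identify the tangent vectors under this embedding. The objects $\fZ$, $\fd$, $H$, the parametrization of deformations and the notion of exactness all come from \cite{BI}.

In Section 5 we deduce the theorem and its corollaries on rigidity and on exact structures. It is also asserted in \cite{BI} that real analytic Levi flat hypersurfaces are exact, so that the second corollary would apply to them. This is not true in general, and we end with a counterexample.

\section{Deformations of involutive subbundles}

Everything is of class $C^\infty$, and $L$ need not be compact. We write $T_\C L=TL\otimes\C$, and a dot denotes the derivative in $t$ at $t=0$. An isotopy is a smooth family $\Phi_t$ of diffeomorphisms of $L$ with $\Phi_0=\mathrm{id}$.

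\subsection{The Bott complex}

Let $E\subset T_\C L$ be a complex subbundle which is involutive, i.e.\ whose sections are closed under the Lie bracket. Let $C^p(E)$ be the space of sections of $\Lambda^pE^*\otimes(T_\C L/E)$. We use the same letter for a vector field and for its class modulo $E$. For $Y\in C^0(E)$ and a section $V$ of $E$, set
\[
(d_EY)(V)=[V,Y]\mod E.
\]
This is well defined by involutivity, and it is tensorial in $V$ since $[fV,Y]=f[V,Y]-(Yf)V$. Moreover $d_E(fY)=df\otimes Y+f\,d_EY$. So, like any connection, $d_E$ extends to $C^*(E)$ by
\begin{equation}\label{leibniz}
d_E(\eta\otimes Y)=d\eta\otimes Y+(-1)^p\eta\wedge d_EY.
\end{equation}
Here $\eta$ is a scalar $p$-form on $E$, and $d\eta$ is the restriction to $E$ of the differential of any extension of $\eta$; by Cartan's formula the choice of extension is immaterial. In degree one, (\ref{leibniz}) reads
\begin{equation}\label{degone}
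(d_EK)(V,W)=[V,KW]-[W,KV]-K[V,W]\mod E.
\end{equation}
For $K=d_EY$ this vanishes by the Jacobi identity. As $d_E^2(\eta\otimes Y)=\eta\wedge d_E^2Y$, we have $d_E^2=0$ in all degrees.

\subsection{The derivative of a family}

Let $E_t$ be a smooth family of subbundles of $T_\C L$ with $E_0=E$. Extend a local section $V$ of $E$ to a smooth family of local sections $V_t$ of $E_t$, and set
\[
\dot E(V)=\dot V\mod E.
\]
If $V_t=\sum f_{j,t}e_{j,t}$ in a local frame of $E_t$, then $\dot V\equiv\sum f_{j,0}\dot e_j$ modulo $E$. Hence $\dot E$ is a well defined element of $C^1(E)$.

\begin{lemma}\label{bott}
i) If every $E_t$ is involutive, then $d_E\dot E=0$.

ii) If $\Phi_t$ is an isotopy with $\dot\Phi=Y$ and $E'_t=\Phi_{t*}E_t$, then $\dot E'=\dot E+d_EY$.
\end{lemma}

\begin{proof}
i) If $V_t,W_t$ are sections of $E_t$, so is $[V_t,W_t]$. Thus $\dot E([V,W])\equiv[\dot V,W]+[V,\dot W]$, and we conclude by (\ref{degone}).

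ii) $\Phi_{t*}V_t$ is a section of $E'_t$, and its derivative at $t=0$ is $\dot V+[V,Y]$.
\end{proof}

\section{The complex associated to a defining couple}

From now on $(\xi,J)$ is a Levi flat structure on $L$. As in \cite{BI}, we are given a defining couple $(\gamma,X)$, that is, a real $1$-form and a real vector field with $\ker\gamma=\xi$ and $\gamma(X)=1$.

\begin{notation}
Let $\pi Y=Y-\gamma(Y)X$ be the projection on $\xi$. For a real vector field $Y$ and a section $V$ of $\xi$, set
\[
\theta_Y(V)=\gamma([V,Y]),\qquad H_Y(V)=\tfrac12\big(\pi[V,Y]+J\pi[JV,Y]\big).
\]
We write $H=H_X$ and $\theta=\theta_X=(\iota_Xd\gamma)|_\xi$.

i) $\mathcal Z^p(L)$ is the space of real $p$-forms $\alpha$ with $\iota_X\alpha=0$, with the differential $\delta\alpha=d\alpha+\iota_Xd\gamma\wedge\alpha-\gamma\wedge\iota_Xd\alpha$. We identify these forms with their restrictions to $\xi$, so that
\[
\delta\alpha=d\alpha+\theta\wedge\alpha\quad\text{on }\xi.
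\]

ii) $\Lambda_J^{0,p}(\xi)\otimes\xi$ is the space of $\xi$-valued $p$-forms on $\xi$ which are $J$-antilinear in each argument. Complex scalars act on $\xi$ through $J$. The leafwise Dolbeault operator is given by $\dbar W=H_W$ for a section $W$ of $\xi$, and by $\dbar(\eta\otimes W)=\dbar\eta\otimes W+(-1)^p\eta\wedge\dbar W$ for a scalar $(0,p)$-form $\eta$.
\end{notation}

\begin{definition}[\cite{BI}]
Set $\fZ^p=\mathcal Z^p(L)\oplus\big(\Lambda_J^{0,p}(\xi)\otimes\xi\big)$ and
\[
\fd(\alpha,P)=\big(\delta\alpha,\ \dbar P+(-1)^{p+1}\alpha^{0,p}\wedge H\big),\qquad(\alpha,P)\in\fZ^p.
\]
\end{definition}

For $V\in\xi$ put $V''=\frac12(V+iJV)$. The integrability of $\xi$ and of $J$ means that the bundles
\[
F=\xi\otimes\C,\qquad D=\xi^{0,1}=\{V'':V\in\xi\}
\]
are involutive. As usual, a $(0,p)$-form is viewed as a complex $p$-form on $D$, by means of the antilinear isomorphism $V\mapsto V''$. Then $\alpha^{0,p}$ is the restriction to $D$ of the complexification of $\alpha$, and $\dbar$ on scalar forms is $d$ along $D$. For $W\in\xi$ we have $iW-JW=2iW''\in D$. Since $F=\xi\oplus D$ as a real bundle, it follows that
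\begin{equation}\label{quotients}
T_\C L/F=\C X,\qquad T_\C L/D=\xi\oplus\C X,\quad\text{with $i$ acting on $\xi$ as $J$}.
\end{equation}
We may therefore define a real linear map, which is clearly injective, by
\[
r:\fZ^p\to C^p(F)\oplus C^p(D),\qquad r(\alpha,P)=\big(-\alpha\otimes X,\ P-\alpha^{0,p}\otimes X\big).
\]

\begin{lemma}\label{embedding}
i) $r\circ\fd=(d_F\oplus d_D)\circ r$. In particular $\fd^2=0$.

ii) The elements of $\fd\fZ^0$ are the couples $(-\delta\iota_Y\gamma,H_Y)$, where $Y$ runs over the real vector fields, and $r(-\delta\iota_Y\gamma,H_Y)=(d_FY,d_DY)$.
\end{lemma}

\begin{proof}
We have $[V,Y]=\pi[V,Y]+\theta_Y(V)X$ and $[V'',Y]=\frac12([V,Y]+i[JV,Y])$. By (\ref{quotients}) this gives
\begin{equation}\label{key}
d_FY=\theta_Y\otimes X,\qquad d_DY=H_Y+\theta_Y^{0,1}\otimes X,
\end{equation}
which shows in passing that $\theta_Y$ is a $1$-form and $H_Y$ a $(0,1)$-form.

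i) For a section $W$ of $\xi$ we have $\theta_W=0$, so $d_DW=\dbar W$. Now (\ref{leibniz}), together with (\ref{key}) for $Y=X$, yields
\begin{align*}
d_DP&=\dbar P,\\
d_F(\alpha\otimes X)&=\delta\alpha\otimes X,\\
d_D(\alpha^{0,p}\otimes X)&=(\delta\alpha)^{0,p+1}\otimes X+(-1)^p\alpha^{0,p}\wedge H.
\end{align*}
This is the first assertion. The second follows since $r$ is injective.

ii) The map $Y\mapsto(-\iota_Y\gamma,\pi Y)$ is a bijection from real vector fields to $\fZ^0$, and $r(-\iota_Y\gamma,\pi Y)=(Y,Y)$. By i), $r$ sends $\fd(-\iota_Y\gamma,\pi Y)$ to $(d_FY,d_DY)$. The first component of $\fd(-\iota_Y\gamma,\pi Y)$ is $-\delta\iota_Y\gamma$ by definition, and the second is $H_Y$ by (\ref{key}).
\end{proof}

\section{Tangent vectors and gauge equivalence}

By a \emph{family} we mean a smooth family $(\xi_t,J_t)$ of hyperplane fields with complex structures, not necessarily integrable, such that $(\xi_0,J_0)=(\xi,J)$. It is a \emph{deformation} if all its members are Levi flat, i.e.\ if the bundles $F_t=\xi_t\otimes\C$ and $D_t=\xi_t^{0,1}$ are involutive.

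Put $\omega_\alpha V=V-\alpha(V)X$. Following \cite{BI}, we describe a family by the forms $(\alpha_t,S_t)\in\fZ^1$ such that
\begin{equation}\label{chart}
\xi_t=\ker(\gamma+\alpha_t),\qquad \widetilde J_t:=\omega_{\alpha_t}^{-1}J_t\,\omega_{\alpha_t}=(I+S_t)J(I+S_t)^{-1}.
\end{equation}
They exist and are unique near $L\times\{0\}$ in $L\times\mathbb R$, which suffices to differentiate at $t=0$. For $\alpha_t$ this is clear. For an antilinear $S_t$ the equation reads $(J+\widetilde J_t)S_t=J-\widetilde J_t$. Its unique solution is indeed antilinear, because $(J\pm\widetilde J_t)J=\pm\widetilde J_t(J\pm\widetilde J_t)$.

\begin{definition}
The \emph{tangent vector} of the family is $(\dot\alpha,\dot S)\in\fZ^1$. For $c,c'\in\fZ^1$ we write $c\gauge c'$ if there are a family $(\xi_t,J_t)$ with tangent vector $c$ and an isotopy $\Phi_t$ such that $\Phi_{t*}(\xi_t,J_t)$ has tangent vector $c'$.
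\end{definition}

This is the relation which the action of $\mathcal G=\mathrm{Diff}(L)$ induces on tangent vectors. We allow nonintegrable families so that it makes sense also for obstructed solutions of the linearized equations.

\begin{lemma}\label{tangent}
i) The tangent vector $c$ of a family satisfies $r(c)=(\dot F,\dot D)$.

ii) Every element of $\fZ^1$ is the tangent vector of a family, and every real vector field $Y$ equals $\dot\Phi$ for some isotopy.
\end{lemma}

\begin{proof}
i) Write $c=(\beta,P)$. By (\ref{chart}), the maps $A_t=\omega_{\alpha_t}(I+S_t)$ are complex linear isomorphisms $(\xi,J)\to(\xi_t,J_t)$ with
\begin{equation}\label{frame}
A_0=I,\qquad\dot A=P-\beta\otimes X.
\end{equation}
Their complexifications send $F$ to $F_t$ and $D$ to $D_t$. Hence for $V\in\xi$, by (\ref{quotients}),
\[
\dot F(V)=-\beta(V)X,\qquad\dot D(V'')=\tfrac12(PV+JPJV)-\beta^{0,1}(V)X.
\]
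As $JPJ=P$, this proves i).

ii) Given $(\beta,P)$, transport $(\xi,J)$ by the injective maps $A_t=\omega_{t\beta}\,e^{tP}$. They satisfy (\ref{frame}), so the computation above gives $(\dot F,\dot D)=r(\beta,P)$. By i), the tangent vector of this family is $(\beta,P)$.

If $Y$ is complete, take its flow. In general, choose a complete Riemannian metric and take the flow of the time dependent field $Y/(1+t^2|Y|^4)$. It exists for all $t$, since the norm of this field is at most $|t|^{-1/2}$, which is locally integrable.
\end{proof}

\section{Infinitesimal deformations of Levi flat structures and rigidity}

\begin{notation}
$\mathcal A$ is the set of couples $(\beta,P)\in\fZ^1$ such that
\[
\delta\beta=0,\qquad\dbar P=-\beta^{0,1}\wedge H.
\]
By the definition of $\fd$, it is the space of $1$-cocycles of $(\fZ,\fd)$.
\end{notation}

\begin{theorem}[de Bartolomeis--Iordan]\label{main}
Let $(\xi,J)$ be a Levi flat structure on a smooth manifold $L$, with defining couple $(\gamma,X)$.

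1) The tangent vector of every deformation of $(\xi,J)$ belongs to $\mathcal A$.

2) Two elements of $\mathcal A$ satisfy $(\beta,P)\gauge(\beta',P')$ if and only if, for some real vector field $Y$,
\[
\beta-\beta'=\delta\iota_Y\gamma,\qquad P-P'=-H_Y.
\]

3) $\mathcal A/\!\gauge$ is canonically isomorphic to $H^1(\fZ,\fd)$.
\end{theorem}

\begin{proof}
1) Let $c$ be the tangent vector. Lemmas \ref{embedding} i), \ref{tangent} i) and \ref{bott} i) give
\[
r(\fd c)=(d_F\dot F,\,d_D\dot D)=0,
\]
so $\fd c=0$.

2) Let $c$ be the tangent vector of a family, and $c'$ that of its image under an isotopy with $\dot\Phi=Y$. Lemmas \ref{tangent} i), \ref{bott} ii) and \ref{embedding} ii) give
\[
r(c'-c)=(d_FY,\,d_DY)=r(-\delta\iota_Y\gamma,H_Y),
\]
so $c'-c=(-\delta\iota_Y\gamma,H_Y)$. By Lemma \ref{tangent} ii) every $c$ and every $Y$ occur, and both implications follow.

3) By 2) and Lemma \ref{embedding} ii), the gauge classes in $\mathcal A$ are the cosets of $\fd\fZ^0$. Thus the identity of $\mathcal A$ induces the isomorphism. To see that the defining couple plays no role, note that by (\ref{quotients})
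\[
r(\fZ^p)=\big\{(a,b)\in C^p(F)\oplus C^p(D):\ a\text{ is real and }a|_D=b\bmod F\big\}.
\]
This space, the differential $d_F\oplus d_D$ and the vectors $(\dot F,\dot D)$ are all defined without $(\gamma,X)$.
\end{proof}

The classes in $H^1(\fZ,\fd)$ of tangent vectors of deformations are called the infinitesimal deformations of $(\xi,J)$. The structure is \emph{infinitesimally rigid} if all these tangent vectors are gauge equivalent to $0$. It is \emph{exact} if $H=0$ for some defining couple.

\begin{corollary}
If $H^1(\fZ,\fd)=0$, then $(\xi,J)$ is infinitesimally rigid.
\end{corollary}

\begin{corollary}\label{product}
If $(\xi,J)$ is exact, a defining couple with $H=0$ identifies $\mathcal A/\!\gauge$ with
\[
H^1\big(\mathcal Z^*(L),\delta\big)\times H^1\big(\Lambda_J^{0,*}(\xi)\otimes\xi,\dbar\big),
\]
and the set of infinitesimal deformations with a subset of this product.
\end{corollary}

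\begin{proof}
Both corollaries follow from Theorem \ref{main}, the second because $\fd=\delta\oplus\dbar$ when $H=0$.
\end{proof}

\begin{remark}\label{exact}
Every defining couple is of the form $(\gamma/g,\,gY)$, where $g$ is a nowhere vanishing function, $Y=X-U$ and $U$ is a section of $\xi$. By (\ref{key}) its $(0,1)$-form is the $\xi$-component of $d_D(gY)$ in the splitting $\xi\oplus\C Y$, namely $g\,(H-\dbar U+\theta^{0,1}\otimes U)$. We recover the criterion of \cite[\S 7]{BI}: the structure is exact if and only if $H=\dbar U-\theta^{0,1}\otimes U$ for some $U$.
\end{remark}

When the leaves are the fibers of a proper submersion, $H$ represents on each of them the Kodaira--Spencer class, up to sign. This suggests the following example.

\begin{example}
Consider the Legendre family of elliptic curves over a circle,
\[
L=\big\{([x:y:z],\lambda)\in\mathbb{CP}_2\times\C:\ y^2z=x(x-z)(x-\lambda z),\ |\lambda|=2\big\}.
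\]
The cubic equation defines a surface in $\mathbb{CP}_2\times\mathbb{CP}_1$ which is smooth near $L$. After resolving its singularities, $L$ is a real analytic Levi flat hypersurface in a compact complex manifold, and its leaves are the fibers of $\lambda$. Take $\gamma=d\arg\lambda$ and any $X$ with $\gamma(X)=1$. Then $\theta=0$.

Suppose that $H=\dbar U$ for a section $U$ of $\xi$, and put $Y=X-U$. Since $\gamma(Y)=1$, the flow of $Y$ permutes the fibers transitively. Since $\theta_Y=0$ and $H_Y=0$, we have $[JV,Y]=J[V,Y]$ for all sections $V$ of $\xi$, so this flow preserves $J$. All fibers are then biholomorphic. This is impossible, because their $j$-invariant $2^8(\lambda^2-\lambda+1)^3\lambda^{-2}(\lambda-1)^{-2}$ is not constant on the circle.

By Remark \ref{exact}, $L$ is not exact, contrary to \cite[\S 7, Example 2]{BI}. Moreover $\fd(-1,0)=(0,H)$. So the map
\[
H^1\big(\Lambda_J^{0,*}(\xi)\otimes\xi,\dbar\big)\to H^1(\fZ,\fd),\qquad[P]\mapsto[(0,P)],
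\]
kills the nonzero class $[H]$, whereas in Corollary \ref{product} it is the inclusion of the second factor. Hence the natural product decomposition does not hold for all real analytic structures.
\end{example}

\end{document}
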